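\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dH}{\Delta\langle H\rangle}
\newcommand{\vac}{\text{vac}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textsl{#2}\medskip}

\title{Relative entropy at finite interval size\\ in $SL(N)$ and hs$[\lambda]$ higher spin holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute relative entropy in 3$d$ higher spin gravity without expanding in the interval size or in the charges. In the $SL(N,\mathbb{R})$ theory, for arbitrary position-dependent currents, the Wilson line gives $\dH-\Delta S$ as an integral of squares. Positivity, monotonicity and the quantum null energy condition follow wherever the Wilson line is regular. In the hs$[\lambda]$ theory with $0\le\lambda<1$, the entanglement entropy has been known only as a perturbation series. For backgrounds with an analytic and positive scalar two-point function, we give a convergent integral of Fredholm determinants that reproduces this series to all orders. The resulting relative entropy is positive and monotonic at every interval size, and at $\lambda=0$ it is exactly that of free fermions.
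\end{abstract}

\section{Introduction}

Higher spin gravity in three dimensions allows holography to be tested beyond Einstein gravity by explicit calculation. Its gauge sector is a Chern-Simons theory, based on $SL(N,\mathbb{R})$ for spins $2,\dots,N$ and on hs$[\lambda]$ for an infinite tower of spins. The asymptotic symmetries form a $\cW$-algebra \cite{asym}, and for $0\le\lambda\le1$ the Vasiliev theory is conjectured to be dual to a limit of unitary coset CFTs \cite{GG}.

The metric is not gauge invariant in these theories, so entanglement entropy is computed by a Wilson line \cite{dBJ,ACI,CL}. This prescription has been matched with conformal perturbation theory \cite{DDFK} and with the semiclassical vacuum block \cite{blocks}. Hegde, Kraus and Perlmutter \cite{HKP} evaluated it for all $N$ and continued its perturbative expansions to hs$[\lambda]$. They left open the problem of going beyond perturbation theory.

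Relative entropy gives a sharp test of any such prescription \cite{BCHM}. It equals $\dH-\Delta S$, where $H$ is the modular Hamiltonian of a reference state, and it must be non-negative and grow with the interval. Datta \cite{Datta} considered the $SL(3,\mathbb{R})$ black hole and found that $\dH=\Delta S$ at second order in the interval size, through tenth order in the spin-3 chemical potential $\mu$. Positivity at finite size was checked numerically at order $\mu^2$. Later work treated the linearized first law with higher spin fields \cite{HK,dBHHM} and the leading short-interval corrections for general $N$ and $\lambda$ \cite{HKP}. It was also found that the spin-2 and spin-3 entropies of the $SL(3)$ theory obey Toda equations \cite{dBHHM}.

To our knowledge, none of the relative entropy inequalities has been established at finite size and finite higher spin charge. The general theorems of quantum field theory do not settle the question, since the $SL(N)$ theories have no known unitary dual at large central charge, and for hs$[\lambda]$ only a formal series has been available.

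\subsection*{Statement of the problem and summary of results}

We determine $\cS=\dH-\Delta S$ for an interval $[u,v]$ of finite size. The reference is any state locally conformal to the vacuum. Formulae are written for one chirality, and $\cc$ is the central charge.

For $SL(N,\mathbb{R})$ the Wilson line defines a real diagonal matrix $\Phi(u,v)$, whose component along $L_0$ is the entanglement entropy. We prove
\begin{equation}\label{main1}
\cS=\frac{\cc}{6}\int_u^v dx\,\zeta(x)\,\big|\partial_x\Delta\Phi(u,x)\big|^2 ,
\end{equation}
where $\zeta\ge0$ is the weight in the modular Hamiltonian. The equality of \cite{Datta} is the statement that the right side starts at fourth order in $v-u$. It therefore holds for all $N$ and exactly in $\mu$. Equation \eqref{main1} also gives positivity and monotonicity, and its local form gives the quantum null energy condition (QNEC).

For hs$[\lambda]$ we build a trace class operator $X_\nu$ from the boundary scalar two-point function. We show that the Wilson line series is summed by a convergent integral, for which
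\begin{equation}\label{main2}
\cS=\frac{\cc\,\sin\pi\lambda}{\lambda(1-\lambda^2)}\int_{-\infty}^{\infty}d\nu\;
\frac{\Tr X_\nu-\log\det(1+X_\nu)}{\cosh2\pi\nu-\cos\pi\lambda}\,.
\end{equation}
The integrand is non-negative and grows with the interval. The precise hypotheses are given in Results 1--3 below.

\subsection*{Outline of the paper}

Section 2 recalls the inequalities and fixes the reference states. Section 3 puts the Wilson line in a form suited to both theories. Sections 4 and 5 derive \eqref{main1} and \eqref{main2}, and section 6 concludes.

\section{Relative entropy and modular Hamiltonians}

\subsection{The inequalities}

For density matrices $\rho$ and $\rho_0\propto e^{-H}$ of an interval, the relative entropy is
\begin{equation}
\cS(\rho\|\rho_0)=\tr\rho\log\rho-\tr\rho\log\rho_0=\dH-\Delta S .
\end{equation}
It is non-negative, vanishes only for $\rho=\rho_0$, and cannot decrease when the interval is enlarged. In a 2$d$ CFT a further constraint is the QNEC in the form \cite{Wall}
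\begin{equation}\label{qnec}
2\pi\cL\ \ge\ S''+\frac{6}{\cc}\,(S')^2 .
\end{equation}
Here $\cL$ is the null stress tensor at an endpoint, and primes denote null displacements of that endpoint. Vacuum solutions of Einstein gravity saturate \eqref{qnec} \cite{sat}.

\subsection{Reference states}

We write $q_2=12\pi\cL/\cc$. The reference state is the image of the vacuum of the line under a conformal map $f$ with $f'>0$ on $[u,v]$. It has no higher spin currents, and its $q_2$ is $r=-\frac12\{f,x\}$. Examples are the vacuum of a circle of radius $R$, with $r=-1/4R^2$, and the thermal state, with $r=\pi^2T^2$. The function
\begin{equation}
\psi(x,y)=\frac{f(y)-f(x)}{\sqrt{f'(x)f'(y)}}
\end{equation}
solves $\partial_y^2\psi=r(y)\psi$, with $\psi=0$ and $\partial_y\psi=1$ at $y=x$. The entropy of the reference state is $\frac{\cc}{6}\log\psi(u,v)$, up to a cutoff-dependent constant that we always drop. Its modular Hamiltonian is local \cite{CHM}:
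\begin{equation}\label{modH}
\dH=\frac{\cc}{6}\int_u^v dx\,\zeta\,(q_2-r),\qquad
\zeta(x)=\frac{\psi(u,x)\psi(x,v)}{\psi(u,v)}=\psi(u,x)^2\int_x^v\frac{dy}{\psi(u,y)^2}.
\end{equation}

\section{Entanglement entropy from the Wilson line}

\subsection{Connections and the Wilson line}

The principal $sl(2)$ is generated by $L_0=\text{diag}(\frac{N+1}{2}-i)$, by $F=L_1$ with entries $F_{i+1,i}=\sqrt{i(N-i)}$, and by $E=-L_{-1}=F^{T}$. We define
\begin{equation}
\langle A,B\rangle=\frac{\tr AB}{\tr L_0^2},\qquad |A|^2=\langle A,A\rangle,\qquad \tr L_0^2=\tfrac12\tr EF=\frac{N(N^2-1)}{12}.
\end{equation}
In highest weight gauge the boundary connection is
\begin{equation}\label{conn}
a(x)=F+\sum_{s=2}^{N}q_s(x)E^{s-1},
\end{equation}
where the currents $q_s$ are smooth real functions. When chemical potentials are present we use the holomorphic prescription, as in \cite{Datta}. Only the component $a_z$ then enters, and it has the form \eqref{conn}.

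Let $U$ solve $\partial_vU=a(v)U$ with $U=1$ at $v=u$. Let $\tau_k(u,v)$ be the minor of $U$ formed from its last $k$ rows and first $k$ columns. The Wilson line entropy is \cite{dBJ,HKP}
\begin{equation}\label{EE}
S(u,v)=\frac{\cc}{N(N^2-1)}\sum_{k=1}^{N-1}\log\tau_k(u,v).
\end{equation}
We call the Wilson line \emph{regular} on $[u,v]$ if $\tau_k(x,y)>0$ for all $k$ and all $u\le x<y\le v$. Short intervals are always regular. Regularity is lost only when \eqref{EE} diverges on a subinterval.

\subsection{Triangular factorization}

Put $\ell=v-u$, and let $\w$ be the antidiagonal matrix with $\w_{N+1-i,i}=(-1)^{i-1}$. Two $SL(2)$ identities, which can be checked on $2\times2$ matrices, are
\begin{gather}
e^{\ell F}=e^{E/\ell}\,\w\,\ell^{2L_0}e^{E/\ell},\\
Y(y)\equiv e^{E/\ell}e^{-yF}Ee^{yF}e^{-E/\ell}=(1-y/\ell)^2E+2y(1-y/\ell)L_0-y^2F .
\end{gather}
Treating $F$ as the free part of $a$ then gives
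\begin{equation}\label{V}
U=e^{E/\ell}\,\w\,\ell^{2L_0}\,V e^{E/\ell},\qquad
V=\mathcal{P}\exp\int_0^\ell dy\sum_s q_s(u+y)\,Y(y)^{s-1}.
\end{equation}
The minors $\tau_k$ are unchanged when $U$ is multiplied on either side by an upper unitriangular matrix. Hence $\hat\tau_k\equiv\tau_k/\ell^{k(N-k)}$ is the leading principal $k\times k$ minor of $V$.

On a regular interval we can therefore write $V=V_-e^{D}V_+$, with $V_\mp$ lower and upper unitriangular and $D$ real, diagonal and traceless. Thus
\begin{equation}\label{bruhat}
U=n_1\,\w\,e^{2\Phi}\,n_2,\qquad \Phi=L_0\log\ell+\tfrac12D,\qquad \log\hat\tau_k=\sum_{i\le k}D_{ii},
\end{equation}
with $n_1,n_2$ upper unitriangular. Decompose $\Phi=\sigma L_0+\chi$ with $\langle L_0,\chi\rangle=0$. Since $\sum_k\log\tau_k=2\tr L_0\Phi$, the entropy is
\begin{equation}
S=\frac{\cc}{6}\,\sigma .
\end{equation}
Up to normalization, the components of $\chi$ are the higher spin entropies of \cite{HK}.

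Conjugate $V$ by $\ell^{L_0}$ and set $y=\ell\xi$. The spin-$s$ term in \eqref{V} becomes $\ell^sq_s(u+\ell\xi)$ times a matrix independent of $\ell$. So $D$ is smooth up to $\ell=0$, and
\begin{equation}\label{short}
\Phi=L_0\log\ell+\tfrac16\,q_2(u)\,\ell^2L_0+O(\ell^3).
\end{equation}

\subsection{The stress tensor in terms of entropies}

Let a prime denote $\partial_v$. Inserting \eqref{bruhat} into $U'U^{-1}=a$ gives
\begin{equation}
n_1^{-1}an_1-n_1^{-1}n_1'=\w\big(2\Phi'+e^{2\Phi}n_2'n_2^{-1}e^{-2\Phi}\big)\w^{-1}.
\end{equation}
The left side is $F$ plus an upper triangular matrix, and the right side is lower triangular. Therefore
\begin{equation}\label{gauge}
n_1^{-1}an_1=F+h+n_1^{-1}n_1',\qquad h=2\,\w\Phi'\w^{-1}.
\end{equation}
This is the Miura transformation of Drinfeld-Sokolov and Toda theory \cite{DS}.

Let $m$ be the first superdiagonal of $n_1$. The diagonal part of \eqref{gauge} is $h=[F,m]$. Using $[L_0,m]=m$ and $\w^{-1}L_0\w=-L_0$, we get $\tr Fm=-\tr L_0h=2\tr L_0\Phi'$. The trace of the square of \eqref{gauge} is
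\begin{equation}
4q_2\tr L_0^2=\tr h^2+2\tr Fm'=4\tr\Phi'^2+4\tr L_0\Phi''.
\end{equation}
In terms of $\sigma$ and $\chi$ this reads
\begin{equation}\label{miura}
q_2(v)=\partial_v^2\sigma+(\partial_v\sigma)^2+|\partial_v\chi|^2 .
\end{equation}
At the other endpoint, $\partial_uU=-Ua(u)$ leads to \eqref{gauge} with $n_1$ replaced by $n_2^{-1}$ and with $h=-2\partial_u\Phi$. So \eqref{miura} also holds with $q_2(u)$ and $\partial_u$.

\subsection{Continuation to hs$[\lambda]$}\label{cont}

Following \cite{HKP}, the perturbative hs$[\lambda]$ entropy is defined by expanding in $\ell$ and setting $N=\lambda$ in each coefficient. We need four properties of this continuation. They are algebraic, so the $q_s$ may be complex here.

\begin{enumerate}
\item The Taylor coefficients of the conjugated $V$ lie in the enveloping algebra of $sl(2)$. The factorization $V_-e^DV_+$ is solved order by order by splitting into negative, zero and positive $\text{ad}\,L_0$ weight. Elements of weight zero are polynomials in $L_0$ and the Casimir $(N^2-1)/4$. By \eqref{bruhat}, each coefficient of $\log\hat\tau_k$ is then a polynomial in $k$ and $N$. It vanishes at $k=0$ and $k=N$, so it is divisible by $k(N-k)$.

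\item Put $g(u,v)=\hat\tau_1(u,v)$. The $(1,1)$ entry of $e^{tY}$ is $[1+ty(1-y/\ell)]^{N-1}$. Hence, at $N=\lambda$,
\begin{equation}\label{gexp}
g=1+\tfrac16(\lambda-1)\,q_2\,\ell^2+\dots,
\end{equation}
and $q_s$ first enters at order $\ell^s$, with a coefficient proportional to $(\lambda-1)\cdots(\lambda-s+1)$. For $0\le\lambda<1$, giving the currents is therefore equivalent to giving a series $g=1+O(\ell^2)$.

\item By the form of \eqref{conn}, the $j$-th $v$-derivative of the last row of $U$ is a fixed nonzero multiple of row $N-j$ plus a combination of later rows. The $u$-derivatives of the first column behave in the same way. Hence for positive integer $k$,
\begin{equation}\label{wronsk}
\hat\tau_k=\frac{\det\big[\partial_u^i\partial_v^j\,(v-u)^{N-1}g(u,v)\big]_{i,j=0}^{k-1}}{\det\big[\partial_u^i\partial_v^j\,(v-u)^{N-1}\big]_{i,j=0}^{k-1}} .
\end{equation}
This holds for all integers $N>k$ and is rational in $N$ at each order, so it holds at $N=\lambda$.

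\item For a polynomial $p$ and $0<\lambda<1$,
\begin{gather}
\frac{1}{N(N^2-1)}\sum_{k=1}^{N-1}p(k)\,\bigg|_{N=\lambda}=\int d\nu\,\omega_\lambda(\nu)\,p\big(\tfrac\lambda2+i\nu\big),\label{sum}\\
\omega_\lambda(\nu)=\frac{\sin\pi\lambda}{\lambda(1-\lambda^2)}\,\frac{1}{\cosh2\pi\nu-\cos\pi\lambda}>0 .
\end{gather}
To see this, expand in $z$ the two identities
\begin{equation}
\sum_{k=1}^{N-1}e^{z(k-N/2)}=\frac{\sinh\frac{(N-1)z}{2}}{\sinh\frac z2},\qquad
\int\frac{\sin\pi\lambda\;e^{i\nu z}\,d\nu}{\cosh2\pi\nu-\cos\pi\lambda}=\frac{\sinh\frac{(1-\lambda)z}{2}}{\sinh\frac z2}.
\end{equation}
For the polynomials of item 1, the factor $k(\lambda-k)=\lambda^2/4+\nu^2$ allows the limit $\lambda\to0$, with $\omega_0=\pi/(2\sinh^2\pi\nu)$.
\end{enumerate}

\section{Relative entropy in $SL(N,\mathbb{R})$ gravity}

\subsection{An exact formula}

Fix $u$ and write $\psi=\psi(u,x)$, with primes now denoting $\partial_x$. Define
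\begin{equation}
\Delta\Phi=\Phi(u,x)-L_0\log\psi=\delta\,L_0+\chi ,
\end{equation}
so that $\Delta S=\frac{\cc}{6}\delta(v)$. Substituting $\sigma=\log\psi+\delta$ in \eqref{miura} and using $\psi''=r\psi$, we find
\begin{equation}
q_2-r=\psi^{-2}\big(\psi^2\delta'\big)'+|\Delta\Phi'|^2 .
\end{equation}
Multiply by $\zeta$ and integrate. By \eqref{modH}, $(\zeta/\psi^2)'=-\psi^{-2}$, so
\begin{equation}
\int_u^v dx\,\frac{\zeta}{\psi^2}\big(\psi^2\delta'\big)'=\big[\zeta\delta'\big]_u^v+\int_u^v dx\,\delta'=\delta(v).
\end{equation}
The boundary terms vanish because $\zeta(u)=\zeta(v)=0$ and, by \eqref{short}, $\delta$ is smooth and $O((x-u)^2)$. We obtain
\begin{equation}\label{exact}
\dH-\Delta S=\frac{\cc}{6}\int_u^v dx\,\zeta(x)\,\big|\partial_x\Delta\Phi(u,x)\big|^2 .
\end{equation}
Since $\Delta\Phi$ is real and diagonal, the right side is non-negative.

\paragraph{Equality.} If \eqref{exact} vanishes, then $\Phi(u,x)=L_0\log\psi$ throughout the interval. By \eqref{gauge}, $a$ and $F+rE$ are then related by an upper unitriangular gauge transformation. Each orbit of such transformations contains exactly one connection of the form \eqref{conn} \cite{DS}. So $a=F+rE$ on the interval.

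\paragraph{Monotonicity.} In \eqref{exact} only $\zeta$ and the upper limit depend on $v$. Therefore
\begin{equation}
\partial_v\cS=\frac{\cc}{6}\int_u^v dx\,\frac{\psi(u,x)^2}{\psi(u,v)^2}\,\big|\partial_x\Delta\Phi(u,x)\big|^2\ \ge0 .
\end{equation}
The $u$-version of \eqref{miura} gives $\partial_u\cS\le0$ in the same way.

\paragraph{Comparison with Einstein gravity.} Take $r=q_2$. By \eqref{miura}, $(\psi'e^\sigma-\psi(e^\sigma)')'=|\chi'|^2\psi e^\sigma$. So $\psi e^{-\sigma}$ is non-decreasing from its initial value 1. In particular $\psi$ stays positive, and this is an allowed reference state. It has $\dH=0$, so $\cS=-\Delta S$.

We have proved the following.

\result{1}{Let the $SL(N,\mathbb{R})$ Wilson line be regular on $[u,v]$, with arbitrary smooth real currents. Then $\cS$ is given by \eqref{exact}. It is non-negative and monotonic under inclusion of intervals. It vanishes only if all currents agree with those of the reference state on $[u,v]$. The QNEC holds at both endpoints, with the exact remainder
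\begin{equation}
2\pi\cL-S''-\frac{6}{\cc}(S')^2=\frac{\cc}{6}\,|\chi'|^2 .
\end{equation}
At fixed stress tensor, $S$ is at most its Ryu-Takayanagi value, with equality only if the higher spin currents vanish on $[u,v]$.}

For short intervals, \eqref{short} and \eqref{exact} give
\begin{equation}\label{l4}
\cS=\frac{\cc}{1080}\,(q_2-r)^2\,\ell^4+O(\ell^5).
\end{equation}
Both sides of \eqref{exact} are rational in $N$ at each order in $\ell$. Hence \eqref{miura}, \eqref{exact} and \eqref{l4} also hold for hs$[\lambda]$, to all orders in perturbation theory.

\subsection{Constant charges}

We now decide when Result 1 applies to intervals of every length.

Suppose $a$ is constant with real eigenvalues, collected in a diagonal matrix $\Lambda$. A constant upper unitriangular conjugation brings $F+\Lambda$ to the form \eqref{conn}. The characteristic polynomial fixes the $q_s$, so the outcome is $a$. Thus $\tau_k$ is a matrix element of $e^{\ell(F+\Lambda)}$ on $\wedge^k\mathbb{R}^N$. There $F+\Lambda$ has non-negative off-diagonal entries, and a chain of positive entries joins the highest weight vector to the lowest. Hence $\tau_k>0$ for all $\ell>0$.

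Conversely, suppose $[u,v]$ is regular, and let $\Psi\neq0$ be a real solution of $\Psi'=a\Psi$. Its last component is unchanged by $n_1$. By \eqref{gauge}, this component is annihilated by a product of $N$ real first-order operators. Rolle's theorem then allows it at most $N-1$ zeros in $(u,v]$, which is P\'olya's argument \cite{Polya}. An eigenvalue with imaginary part $\Omega\neq0$ gives a solution whose last component has zeros spaced by $\pi/|\Omega|$. Hence $\ell\le(N-1)\pi/|\Omega|$.

\result{2}{For constant currents, the Wilson line is regular on every interval of the line if and only if all eigenvalues of $a$ are real.}

For $N=3$ the condition is $27q_3^2\le16q_2^3$. It holds on the whole BTZ branch of the spin-3 black hole \cite{GK}, as the explicit eigenvalues in \cite{Datta} show. Result 1 therefore covers that branch at all interval sizes and exactly in $\mu$.

\subsection*{Discussion}

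\begin{enumerate}
\item Ref.~\cite{Datta} compares the black hole with the higher spin vacuum of \cite{CJS}, using the modular Hamiltonian of global $AdS_3$. In our terms that quantity is a difference of two relative entropies, each taken with respect to global $AdS_3$. Setting $\ell=R\phi$ in \eqref{l4} and adding the two chiralities gives
\begin{equation}
\frac{\cc\,\phi^4}{8640}\bigg[\Big(1+\frac{48\pi R^2\cL_T}{\cc}\Big)^2-\Big(1+\frac{48\pi R^2\cL_\vac}{\cc}\Big)^2\bigg],
\end{equation}
where $\cL_T$ and $\cL_\vac$ are the stress tensors of the two solutions. Expanding in $\mu$ reproduces the three orders quoted in \cite{Datta}. The negative term $-5\mu^4/972R^4$ found there comes from the second square.

\item Regularity is a real restriction. For $N=3$ and constant charges,
\begin{equation}
\tau_1(\ell)=\tau_2(-\ell)=2\oint\frac{dz}{2\pi i}\,\frac{e^{z\ell}}{z^3-4q_2z-4q_3}.
\end{equation}
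The higher spin vacuum with $R=1$ has $q_2=-\frac14+O(\mu^2)$ and $q_3$ of order $\mu$. Then $\tau_{1,2}(2\pi)=\pm24\pi q_3+O(\mu^2)$. For small $\mu\ne0$ one of the two is negative, so the entropy diverges before the interval covers the circle. Related bounds on the spin-3 charge were found for local quenches in \cite{DKK}.
\end{enumerate}

\section{Relative entropy in hs$[\lambda]$ gravity}

In this section $0\le\lambda<1$. Until subsection \ref{checks} the reference state is the vacuum of the line. Equation \eqref{sum} suggests integrating $\log\hat\tau_k$ along the line
\begin{equation}
k=\tfrac\lambda2+i\nu ,\qquad \bar k=\lambda-k .
\end{equation}
To do so we must define $\hat\tau_k$ there, show that it is positive, and control its growth.

\subsection{Backgrounds and determinants}

The function $\ell^{\lambda-1}g$ is the boundary two-point function of the Vasiliev scalar of weight $(1-\lambda)/2$ \cite{HKP,HKP2}. Its two operator orderings are
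\begin{equation}
G_\pm(x,y)=\frac{1}{2\pi}\,g(x,y)\,\big[0^+\pm i(x-y)\big]^{\lambda-1}.
\end{equation}
We call a background \emph{admissible} on an open interval $J$ if
\begin{itemize}
\item[(a)] $g=1+O((x-y)^2)$ is a real-analytic, possibly complex-valued, function on $J\times J$;
\item[(b)] $G_+$ and $G_-$ are positive semidefinite kernels on $J$.
\end{itemize}
Condition (b) is Wightman positivity, which holds in any state of a unitary theory. Analytic conformal images of the vacuum are admissible. So is $g=\int e^{ip(y-x)}dm(p)$ for any compactly supported probability measure $m$ of mean zero. Its spin-3 charge is proportional to the third moment of $m$.

Let $[u,v]\subset J$ and put $K_\nu=e^{\pi\nu}G_++e^{-\pi\nu}G_-$. For $g=1$ this kernel defines the inner product
\begin{equation}\label{ip}
(f_1,f_2)_\nu=\iint\bar f_1K^{\vac}_\nu f_2=\frac{1}{2\pi\Gamma(1-\lambda)}\int dp\,|p|^{-\lambda}e^{\pi\nu\,\text{sgn}\,p}\;\overline{\hat f_1(p)}\,\hat f_2(p),
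\end{equation}
where $\hat f(p)=\int e^{ipy}f(y)dy$. Let $\cH_\nu$ be the completion of $L^2[u,v]$ in this norm. It is the space of distributions in the Sobolev space $H^{-\lambda/2}$ with support in $[u,v]$, so multiplication by a smooth function is bounded on it. The norms for different $\nu$ obey
\begin{equation}\label{equiv}
e^{-\pi|\nu|}\|f\|_0^2\le\|f\|_\nu^2\le e^{\pi|\nu|}\|f\|_0^2 .
\end{equation}
Define a self-adjoint operator $X_\nu$ on $\cH_\nu$ by
\begin{equation}\label{Xdef}
\iint\bar f_1K_\nu f_2=\big(f_1,(1+X_\nu)f_2\big)_\nu .
\end{equation}
By (b), $1+X_\nu\ge0$. Our definition of the entropy beyond perturbation theory is
\begin{equation}\label{Shs}
\Delta S=\cc\int d\nu\,\omega_\lambda(\nu)\,\log\det(1+X_\nu).
\end{equation}

Rescale the interval to $[0,1]$, and let $M$ be multiplication by the coordinate. By (a), $g(u+\ell z,u+\ell z')=1+(z-z')^2\gamma(z,z')$. The function $\gamma$ is holomorphic for $z,z'$ near $[0,1]$ and for $\ell$ near any compact range $[0,\ell_0]$ of allowed lengths. Cauchy's formula gives
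\begin{equation}\label{X}
X_\nu=\oint\!\!\oint\frac{dz\,dz'}{(2\pi i)^2}\,\gamma(z,z')\,(z-M^\dagger)^{-1}Z\,(z'-M)^{-1},\qquad
Z=(M^\dagger-M)^2+[M,M^\dagger],
\end{equation}
with both contours surrounding $[0,1]$. Below, $C$ denotes constants independent of $\nu$ and of $\ell$ in this range.

\subsection{A tridiagonal representation}

Let $w(y)=y^{k-\lambda}(1-y)^{-k}$. Since $\lambda<1$, the functions $wP$ with $P$ a polynomial lie in $L^2[0,1]$ and are dense there. For $0<x<1$ we have
\begin{equation}\label{T}
\int_0^1dy\,K_\nu^{\vac}(x,y)\,w(y)P(y)=\oint\frac{dy}{2\pi i}\,(y-x)^{\lambda-1}y^{k-\lambda}(y-1)^{-k}P(y)\equiv(\T P)(x).
\end{equation}
The upper and lower sides of the cut $[0,1]$ give the two terms of $K_\nu^\vac$. Expanding the contour to infinity shows that $\T y^n$ is a polynomial of degree $n$ with leading coefficient $\kappa_n=(1-\lambda)_n/n!\neq0$. Its coefficients are polynomial in $k$. For real $k$, this action of two-sided fractional integrals on Jacobi weights is well known \cite{EHR}.

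Let $P_n$ be the monic Jacobi polynomials for the weight $w$. They obey $yP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}$, where \cite{Szego}
\begin{equation}
a_n^2=\frac{n(n-\lambda)(n-k)(n-\lambda+k)}{d_n^2},\qquad
b_n=\frac12+\frac{\lambda(\lambda-2k)}{2(2n-\lambda)(2n+2-\lambda)},
\end{equation}
and $d_n=(2n-\lambda)\sqrt{(2n-\lambda)^2-1}$. In $b_0$ the common factor of $\lambda$ is cancelled.

The product $(wP_m,wP_n)_\nu=\int\bar w\bar P_m\,\T P_n$ vanishes for $n<m$, and by hermiticity also for $n>m$. For $n=m$ it equals $\kappa_n\int wP_n^2$, so successive squared norms have the ratio $(n-\lambda)a_n^2/n$. We thus get an orthonormal basis $e_n=wP_n/c_n$ by choosing $c_n/c_{n-1}=(n-\lambda)(n-\lambda+k)/d_n$. In this basis $M$ and $M^\dagger$ are tridiagonal:
\begin{equation}\label{tri}
\begin{aligned}
M_{n,n-1}&=\frac{(n-\lambda)(n-\lambda+k)}{d_n},& M_{nn}&=b_n,& M_{n-1,n}&=\frac{n(n-k)}{d_n},\\
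M^\dagger_{n,n-1}&=\frac{n(n-\lambda+k)}{d_n},& M^\dagger_{nn}&=1-b_n,& M^\dagger_{n-1,n}&=\frac{(n-\lambda)(n-k)}{d_n}.
\end{aligned}
\end{equation}
Both are affine in $k$, and we use \eqref{tri} to define them for all complex $k$.

In units of $1+|k|$, their entries are bounded, vary along each diagonal by $O(n^{-2})$, and differ between $M$ and $M^\dagger$ by $O(n^{-1})$. So $Z$ is a band matrix with entries $O((1+|k|)^2n^{-2})$, and
\begin{equation}\label{norms}
\|M\|\le C(1+|k|),\qquad \|Z\|_1\le C(1+|k|)^2,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. By \eqref{X}, $X_\nu$ is trace class and holomorphic in $\ell$.

\subsection{Convergence}

The weight $\omega_\lambda$ decays as $e^{-2\pi|\nu|}$, so we need $\log\det(1+X_\nu)$ to grow more slowly than $e^{2\pi|\nu|}$.

\paragraph{Upper bound.} Comparing with $\nu=0$ through \eqref{equiv} gives
\begin{equation}\label{crude}
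\|M^j\|\le B^je^{\pi|\nu|},\qquad \|(z-M)^{-1}\|\le C\,e^{\pi|\nu|},
\end{equation}
where $B$ is a constant and $z$ lies on any fixed contour around $[0,1]$. These bounds just fail to suffice, and we improve them using \eqref{tri}.

The matrix $M^j$ is a polynomial of degree at most $j$ in $\nu$. It is bounded by $(Be^\pi)^j$ for $|\nu|\le j$. By Chebyshev's inequality for the growth of polynomials, it is bounded by $(Be^\pi)^j(2|\nu|/j)^j$ for $|\nu|\ge j$. So with $B_1=2Be^\pi$,
\begin{equation}
\|M^j\|\le B_1^j\big(1+|\nu|^j/j!\big).
\end{equation}
Summing the Neumann series gives $\|(z-M)^{-1}\|\le Ce^{|\nu|/2}$ on the circle $|z|=2B_1$.

Now $\log\|(z-M)^{-1}\|$ is subharmonic between this circle and a thin ellipse around $[0,1]$, on which \eqref{crude} holds. Take the contours of \eqref{X} strictly between the two. By the maximum principle, the resolvent there is bounded by $Ce^{(\pi-\epsilon)|\nu|}$ for some $\epsilon>0$. With \eqref{norms} this gives
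\begin{equation}\label{upper}
\|X_\nu\|_1\le C\,e^{(2\pi-\epsilon)|\nu|},
\end{equation}
uniformly for $\ell$ in a complex neighbourhood of $[0,\ell_0]$.

\paragraph{Lower bound.} Suppose $1+X_0$ had a null vector. The non-negative form \eqref{Xdef} would vanish on the same vector for every larger interval. Then $\det(1+X_0)$ would vanish for all larger $\ell$. This is impossible, since the determinant is analytic in $\ell$ and equals 1 at $\ell=0$. As $X_0$ is compact, $1+X_0\ge c_0$ for some $0<c_0\le1$, and the same $c_0$ serves for all subintervals.

Condition (b) gives $K_\nu\ge e^{-\pi|\nu|}K_0$. Together with \eqref{equiv}, this implies $1+X_\nu\ge c_0e^{-2\pi|\nu|}$. Whenever $1+x\ge\mu_0$ with $0<\mu_0\le1$, one has $|\log(1+x)|\le|x|(1-\log\mu_0)$. Hence
\begin{equation}\label{logbound}
|\log\det(1+X_\nu)|\le C(1+|\nu|)\,e^{(2\pi-\epsilon)|\nu|}.
\end{equation}
So \eqref{Shs} converges absolutely for $0<\lambda<1$. For $\lambda=0$ the pole of $\omega_0$ at $\nu=0$ is dealt with below.

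\subsection{Agreement with the Wilson line}

We claim that, as Taylor series in $\ell$,
\begin{equation}\label{match}
\log\det(1+X_\nu)=\log\hat\tau_k\big|_{N=\lambda}.
\end{equation}
Each coefficient on the left is a finite sum of traces of words in $M$, $M^\dagger$ and $Z$ that contain at least one $Z$. It is therefore a polynomial in $k$, as is each coefficient on the right. So it suffices to prove \eqref{match} for positive integers $k$ and polynomial $g$.

Regard the matrices \eqref{tri} as acting on polynomials, in the basis $P_n/c_n$. Then $M$ is multiplication by $y$, and $M^\dagger=\T^{-1}x\,\T$. This follows from \eqref{T} for $\text{Re}\,k=\lambda/2$, and extends to other $k$ because the entries are rational in $k$. Consequently $1+X_\nu=\T^{-1}\T_g$, where $\T_g$ is the contour integral \eqref{T} with $g(u+\ell x,u+\ell y)$ inserted.

For integer $k\ge1$, the $(k-1,k)$ entries in \eqref{tri} vanish. The span of the $P_n$ with $n\ge k$ is then invariant, and each trace splits into a contribution from this subspace and one from the quotient.

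\paragraph{The subspace contributes nothing.} At integer $k$ we have $P_{k+m}=(y-1)^kQ_m$, where the $Q_m$ are orthogonal for the weight $y^{k-\lambda}(1-y)^k$ \cite{Szego}. From \eqref{T},
\begin{equation}\label{mono}
\T\big[(y-1)^ky^m\big]=\kappa_{k+m}\,x^{k+m}.
\end{equation}
Identify $(y-1)^ky^m$ with the function $y^{k-\lambda+m}$. Since $\kappa_n/\kappa_{n+1}=1+\lambda/(n+1-\lambda)$, we get $M^\dagger=y+\lambda I$, where $I=\int_0^y$. Using $[y,I]=I^2$, this gives $Z=\lambda(\lambda+1)I^2$.

The functions $y^{k-\lambda}Q_m$ are an orthogonal basis of $L^2([0,1],\varrho\,dy)$, with $\varrho=y^{\lambda-k}(1-y)^k$. The weight $\varrho$ is decreasing, so $I$ is a Hilbert-Schmidt Volterra operator on this space. Every word containing $Z$ is then a product of two such operators, and has zero trace.

\paragraph{The quotient gives the Wronskian.} By \eqref{mono}, $\T$ and $\T_g$ induce maps from $\mathbb{C}[y]/(y-1)^k$ to $\mathbb{C}[x]/x^k$, and the first of these is invertible. For small $x$, split the contour into a loop around $[0,x]$ and a circle around the pole at $y=1$. The loop gives $O(x^k)$. Modulo $x^k$, therefore,
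\begin{equation}
\T_gP=\operatorname*{Res}_{y=1}\ \frac{y^{k-\lambda}P(y)}{(y-1)^k}\;(y-x)^{\lambda-1}g(u+\ell x,u+\ell y).
\end{equation}
The determinant of this map is a $g$-independent factor times the $k\times k$ determinant of derivatives of $(y-x)^{\lambda-1}g$ at $x=0$, $y=1$. So $\det(\T^{-1}\T_g)$ on the quotient is the ratio \eqref{wronsk}. This proves \eqref{match}.

\medskip
When $\lambda=0$, \eqref{match} and item 1 of subsection \ref{cont} show that $\Tr X_\nu$ and $\log\det(1+X_\nu)$ have double zeros at $\nu=0$. Both are holomorphic in $\nu$ and $\ell$ there. They thus cancel the pole of $\omega_0$, and all our estimates gain a factor $\nu^2$ near that point.

It remains to exchange the expansion in $\ell$ with the integral. By \eqref{norms} and the power series of $\gamma$, there is an $\eta>0$ such that $\|X_\nu\|_1\le\frac12$ for complex $|\ell|\le\ell_\nu\equiv\eta/(1+|\nu|)$. On this disc $|\log\det(1+X_\nu)|\le1$. For $\ell\le\ell_\nu/2$, Cauchy's estimate bounds the Taylor remainder of order $m$ by $2(\ell/\ell_\nu)^m$, which integrates to $O(\ell^m)$.

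The remaining values of $\nu$ have $1+|\nu|>\eta/2\ell$. Their contribution is exponentially small in $1/\ell$, both to the Taylor terms and, by \eqref{logbound}, to the full integral. By \eqref{sum}, the asymptotic expansion of \eqref{Shs} is therefore the hs$[\lambda]$ Wilson line series.

\subsection{The first law, positivity and monotonicity}

Replace $g$ by $1+t(g-1)$. This sends $X_\nu\to tX_\nu$ and $q_2\to tq_2$, and makes all currents $O(t)$. The right side of \eqref{exact}, continued to $N=\lambda$, is then $O(t^2)$ at each order in $\ell$. Comparing the terms linear in $t$ and using \eqref{match}, we find
\begin{equation}\label{first}
\cc\int d\nu\,\omega_\lambda(\nu)\,\Tr X_\nu=\dH
\end{equation}
as Taylor series in $\ell$. Both sides are analytic near $[0,\ell_0]$, the left side by \eqref{upper}. So \eqref{first} is exact. Subtracting \eqref{Shs} gives
\begin{equation}\label{Srel}
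\cS=\cc\int d\nu\,\omega_\lambda(\nu)\,\Tr\Theta(X_\nu),\qquad \Theta(x)=x-\log(1+x),
\end{equation}
which is \eqref{main2}. The function $\Theta$ is convex, and positive except at $x=0$. Thus $\cS\ge0$, with equality only if $g=1$.

A subinterval corresponds to a closed subspace of $\cH_\nu$, and its operator $\tilde X_\nu$ is the compression of $X_\nu$ to that subspace. Let $f_i$ be an orthonormal eigenbasis of $\tilde X_\nu$. Jensen's inequality gives
\begin{equation}\label{jensen}
\Tr\Theta(\tilde X_\nu)=\sum_i\Theta\big((f_i,X_\nu f_i)_\nu\big)\le\sum_i\big(f_i,\Theta(X_\nu)f_i\big)_\nu\le\Tr\Theta(X_\nu).
\end{equation}
This proves monotonicity.

\subsection{Exactly solvable cases}\label{checks}

\paragraph{Einstein gravity.} Take a reference state of section 2 with analytic $f$. Then $V$ lies in $SL(2)$, and $\hat\tau_k=(\psi/\ell)^{k(\lambda-k)}$. By \eqref{match} and analyticity in $\ell$, this equals $\det(1+X_\nu)$ at every size. Equation \eqref{sum} gives $\int d\nu\,\omega_\lambda\,k(\lambda-k)=\frac16$. Hence $\Delta S=\frac{\cc}{6}\log(\psi/\ell)$, which is the Ryu-Takayanagi result with no correction.

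This also allows us to change the reference state. Let $g_r=(\psi/\ell)^{\lambda-1}$. In the coordinate $f$, an admissible background $g$ becomes the admissible background $g/g_r$, and by \eqref{gexp} its $q_2$ becomes $(q_2-r)/f'^2$. The determinant for $g$ in the coordinate $x$ is the product of that for $g_r$ in the coordinate $x$ and that for $g/g_r$ in the coordinate $f$. So \eqref{Srel}, evaluated in the coordinate $f$, equals $\dH-\Delta S$ with respect to the new reference.

\paragraph{Free fermions.} At $\lambda=0$ we have $G_++G_-=\delta(x-y)$. Admissibility then gives $0\le G_+\le1$. So $G_+$ is the two-point function of a quasi-free state of a complex chiral fermion, with vanishing $U(1)$ current. For $0\le p\le1$,
\begin{equation}\label{KL}
-p\log p-(1-p)\log(1-p)=\text{P.V.}\int d\nu\,\omega_0(\nu)\log\big[e^{\pi\nu}p+e^{-\pi\nu}(1-p)\big].
\end{equation}
Indeed, both sides vanish at $p=0$ and have derivative $\log\frac{1-p}{p}$. This is the integral form of the Klich-Levitov relation between entropy and counting statistics \cite{KL}.

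Restrict to finitely many modes in $L^2[u,v]$. By \eqref{KL}, the entropy is $\int\omega_0\log\det K_\nu$. The relative entropy of two quasi-free states is the linear Taylor approximation of the entropy about $G_+^\vac$, minus the entropy itself \cite{DFP}. It thus equals $\int\omega_0\Tr\Theta(\tilde X_\nu)$, where $\tilde X_\nu$ is the compression to these modes.

Now let the modes increase to a basis. The relative entropies converge to that of the interval \cite{OP}. The integrals converge to $\int\omega_0\Tr\Theta(X_\nu)$, by \eqref{jensen} and monotone convergence. For $\cc$ identical fermions we recover \eqref{Srel}.

\medskip
Collecting the results of this section, we have shown the following.

\result{3}{Let $0\le\lambda<1$, let the background be admissible on $J$, and let $[u,v]\subset J$. Then the entropy \eqref{Shs} is finite, and its short-interval expansion is the hs$[\lambda]$ Wilson line series to all orders. It equals the Ryu-Takayanagi entropy when the higher spin currents vanish. With respect to any analytic reference state of section 2, $\dH-\Delta S$ is given by \eqref{Srel}. It is non-negative and monotonic, and it vanishes only when the background is the reference state. At $\lambda=0$ it is the exact relative entropy of $\cc$ free complex fermions in the quasi-free state $G_+$.}

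Earlier comparisons between the hs$[0]$ Wilson line and free fermions were made at finite order in $\mu$ \cite{DDFK,HKP}.

\section{Conclusions}

The short-distance equality $\dH=\Delta S$ is the leading consequence of two exact formulae. For $SL(N,\mathbb{R})$, the difference of the two sides is an integral of squares on every regular interval. For hs$[\lambda]$, it is a positive average of the quantities $\Tr X-\log\det(1+X)$. These are the relative entropies of classical complex Gaussian fields with covariances $K_\nu$ and $K_\nu^\vac$. In this way positivity of a single scalar two-point function makes the entropy finite and enforces positivity and monotonicity of $\cS$.

The results have the following limits. We have taken the Wilson line as the definition of the holographic entropy, and have not addressed when the vacuum block dominates in a given CFT. An asymptotic series does not fix its sum. For $0<\lambda<1$, equation \eqref{Shs} is therefore a definition, supported by the properties in Result 3, and we have not proved it unique or derived it from the coset models. We also do not claim that the hs$[\lambda]$ black hole with a spin-3 chemical potential is admissible. For that background our statements hold to all orders in perturbation theory.

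Two extensions seem natural. One is to prove the QNEC for \eqref{Shs} beyond perturbation theory. The other is to allow reference states that carry higher spin charge, whose modular Hamiltonians are not of the form \eqref{modH}.

\end{document}
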